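# The Universal Scaling Limit of Self-Consistent Wave Transport in Open Media at the Localization Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent equations of localization with a position-dependent diffusion constant are solved asymptotically for large three-dimensional samples, with no ansatz for the profile. For a slab or any bounded convex sample of size $L$, we prove that the solution is unique and that $LD(\mathbf r)$ has a limit throughout the critical window. Up to a fixed unit, the limit is independent of the short-distance cutoff and of the surface reflectivity. At the mobility edge it is conformally covariant, and for a sphere it is found in closed form. In every shape, the volume average of $D$ scales as $\ln L/L$, with an exact coefficient, while the harmonic mean scales as $1/L$. The slab transmission follows the harmonic mean, so $L^2\langle T(L)\rangle$ tends to a constant. Its universal part lies between 4.47 and 4.69. This decides the dispute between the laws $\ln L/L^2$ and $1/L^2$ within the self-consistent theory.

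## I. Introduction

The average transmission of a disordered slab falls as $1/L$ when waves diffuse and exponentially when they are localized. At the mobility edge, scaling arguments predict $1/L^2$ [1,2]. The standard quantitative description of this regime is the self-consistent theory [3]. In an open sample it makes the diffusion constant depend on position, because fewer paths return to a point near a surface [4,5]. Van Tiggelen, Lagendijk and Wiersma found that the critical $D(z)$ decays as $1/z$ in a half-space. By gluing two such profiles together they estimated $\langle T\rangle\propto1/L^2$ for a slab [4].

Cheung and Zhang [6] argued that the sample shape changes this law. With a spatially averaged diffusion constant they obtained $\ln L/L$ for slabs and cubes, and $1/L$ for spheres. They concluded that $\langle T\rangle\propto\ln L/L^2$ and supported this with a trial profile, leaving the full self-consistent problem unsolved. Cherroret, Skipetrov and van Tiggelen solved the slab equations numerically up to 8000 mean free paths and found $1/L^2$ [7]. The Reply [8] attributed a residual rise in those data to the logarithm and called for larger samples. Later analytical work again used the glued profile [9]. The theory has since been tested against simulations at the mobility edge [10] and applied to experiments [11]. To our knowledge, its large-$L$ solution has not been established for any sample of finite thickness.

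In this work we establish it. Let the sample be $L\Omega$, where $\Omega$ is a bounded convex open set or the slab $0<z<1$. Let $D_0$ be the Boltzmann diffusion constant, $a$ the cutoff length, $k_c$ the mobility edge and $s=-i\omega\ge0$ the Laplace variable. We let $L/a\to\infty$ at fixed

$$t=\frac La\Big(1-\frac{k_c^2}{k^2}\Big)\in\mathbb R,\qquad \gamma=\frac{sL^3}{aD_0}\ge0,\tag{1}$$

and write $\simeq$ when a ratio tends to one. The results are as follows.

1. For large $L$ there is exactly one positive continuous solution. Locally uniformly in $\Omega$,
$$D(Lx)\simeq\frac{aD_0}{L}\,\sigma_\Omega(x;t,\gamma),\tag{2}$$
where $\sigma_\Omega$ is independent of the cutoff scheme and of the extrapolation length.

2. The volume average and the harmonic mean obey different laws:
$$\langle D\rangle\simeq aD_0\frac{|\partial\Omega|}{|\Omega|}\frac{\ln(L/a)}{L},\qquad \langle D^{-1}\rangle^{-1}\simeq\frac{aD_0}{L}\langle\sigma_\Omega^{-1}\rangle^{-1}.\tag{3}$$
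For the slab, $|\partial\Omega|/|\Omega|=2$.

3. At $t=\gamma=0$ the profile is Möbius covariant. In a sphere of radius $L$, $D(r)\simeq2aD_0L/(L^2-r^2)$.

4. In a slab, $\langle T\rangle\simeq A(t,\gamma)\,az_*/L^2$. Here $z_*$ is a microscopic injection length, $A$ is universal, and $4.47<A(0,0)<4.69$.

These are theorems about the self-consistent equations, which themselves approximate the wave problem. The proofs borrow three ideas: comparison for monotone concave maps [12], barriers built from hyperbolic metrics [13], and Krylov's smoothing of subsolutions of Bellman equations [14]. The half-space solution is analogous to that of the large-$n$ model, which also has a hyperbolic interpretation [15].

## II. Theory

### A. Minimum principle for the position-dependent diffusion constant

In the normalization of Ref. [6], the equations are

$$(s-\nabla\!\cdot\! D\nabla)\tilde G=\delta(\mathbf r-\mathbf r'),\qquad \frac{D_0}{D(\mathbf r)}=1+\frac{2\pi v}{k^2}\tilde G(\mathbf r,\mathbf r).\tag{4}$$

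Here $v$ is the wave speed. On the surface, $\tilde G+z_e(D/D_0)\partial_n\tilde G=0$, with extrapolation length $z_e>0$. In a slab, $D$ is a function of $z$ alone. The diagonal of $\tilde G$ needs a cutoff, and we allow two kinds.

- **(T)** In a slab, transverse momenta are restricted to $q<1/a$, as in Refs. [7,16].
- **(S)** In any sample, both arguments of $\tilde G$ are smeared with $a^{-3}\phi((\cdot-\mathbf r)/a)$, restricted to the sample. The function $\phi$ is any smooth, radial, compactly supported probability density with $\iint\phi(y)\phi(y')/|y-y'|=1$.

Both give $\tilde G(\mathbf r,\mathbf r)=1/(4\pi aD)$ in a static uniform medium. The bulk solution is therefore $D=D_0(1-k_c^2/k^2)$, with $k_c^2=v/(2aD_0)$.

Set $x=\mathbf r/L$, $\alpha=a/L$, $\sigma=D/(\alpha D_0)$ and $\beta=a/(z_e\alpha^2)$. Let $d(x)$ be the distance to $\partial\Omega$. Constants $c,C$ may depend on $\Omega$, $t$, $\gamma$, $z_e/a$ and the cutoff scheme, but not on $\alpha$. For a positive coefficient $w$, define

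$$\mathcal E_w(f)=\int_\Omega(w|\nabla f|^2+\gamma f^2)+\beta\int_{\partial\Omega}f^2,\qquad P[w](x)=4\pi\sup_f\{2\Lambda_xf-\mathcal E_w(f)\}.\tag{5}$$

For (S), $\Lambda_xf=\int_\Omega\phi_xf$ with $\phi_x=\alpha^{-3}\phi((\cdot-x)/\alpha)$. For (T), $f$ is a family $f_q(z)$ and $|\nabla f|^2$ becomes $f_q'^2+q^2f_q^2$. The energy and the value $f_q(z)$ are then integrated with $\int_0^{1/\alpha}q\,dq/2\pi$ to give $\mathcal E_w$ and $\Lambda_x$.

By Dirichlet's principle, $P/4\pi$ is the regularized diagonal Green's function. Equation (4) thus reads $\sigma=\Phi[\sigma]$, where

$$\Phi[w]=\frac{\alpha^{-1}}{1+(1-\alpha t)P[w]}=\frac1\alpha\inf_f\Big\{(1-\Lambda_xf)^2+\frac{\mathcal E_w(f)}{4\pi(1-\alpha t)}\Big\}.\tag{6}$$

The second form follows by optimizing the amplitude of $f$. It exhibits $\Phi$ as an infimum of increasing affine functionals of $w$. Hence **$\Phi$ is increasing and concave**.

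We call $w$ a subsolution if $w\le\Phi[w]$. Equivalently,

$$w\le t+(1-\alpha t)M^\alpha[w],\qquad M^\alpha[w]\equiv\alpha^{-1}-wP[w].\tag{7}$$

A supersolution satisfies the opposite inequality.

**Lemma 1.** *Let $w_1,w_2$ be positive and continuous on $\bar\Omega$. Suppose that $w_1\le\Phi[w_1]$ and $w_2\ge\Phi[w_2]$ at every point where $w_1>w_2$. Then $w_1\le w_2$. If a positive continuous subsolution exists, Eq. (6) has exactly one positive continuous solution $\sigma_\alpha$.*

*Proof.* Suppose that $\theta=\max w_1/w_2>1$. Then $\mathcal E_{w_1}\le\theta\mathcal E_{w_2}$, so $P[w_1]\ge P[w_2]/\theta$. At the maximum point,

$$\frac1{\alpha w_1}\ge1+\frac1\theta\Big(\frac1{\alpha w_2}-1\Big)=\frac1{\alpha w_1}+1-\frac1\theta,$$

which is impossible. This also gives uniqueness.

For existence, iterate $\Phi$ from the constant $1/\alpha$. The iterates decrease and stay above the subsolution. Their limit is a fixed point, because the infimum over iterates commutes with the infimum in Eq. (6). It is continuous because $\Lambda_x$ is continuous in $x$ in the dual energy norm. ∎

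We also need absorbing versions $P_U$, $\Phi_U$ and $M_U^\alpha$ on an open set $U$. In these, the integrals run over $U$ and $f$ has compact support in $U$. If $U\subset\Omega$, then $P_U\le P$. When $\Omega$ is the slab, all sets $U$ are parallel slabs or half-spaces, and all coefficients depend only on $z$.

### B. Removal of the cutoff

Let $w$ be smooth and positive on $U$, and let $G_U$ be the minimal Green's function of $-\nabla\!\cdot\! w\nabla+\gamma$. Then $g=\sqrt{w(y)w(y')}\,G_U(y,y')$ is the Green's function of $-\nabla^2+V$, where

$$V=\frac{\nabla^2\sqrt w}{\sqrt w}+\frac\gamma w .$$

Define

$$R(y,y')=\frac1{|y-y'|}-4\pi g(y,y'),\qquad M_U[w](x)=R(x,x).\tag{8}$$

The quantity $M_U$ depends on $w$ only through $V$. By the maximum principle, it increases when $V$ increases or $U$ shrinks.

Call $w$ *regular at $x$ on scale $\rho$*, with constant $K$, if:

- the ball $B(x,\rho)$ lies in $U$, and on it $\rho|\nabla\ln w|+\rho^2|\nabla^2\ln w|+\rho^2\gamma/w\le K$;
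- throughout $U$, $V\ge-K\rho^{-2}$ and $g\le K/|y-y'|$.

The bound on $g$ holds if $V\ge0$. It also holds if $w$ lies between two positive constants, with $K$ depending only on them [17].

**Lemma 2.** *Let $w$ be regular at $x$ on a scale $\rho\ge C\alpha$. Then*

$$|M_U^\alpha[w](x)-M_U[w](x)|\le C\rho^{-1}(\alpha/\rho)^{1/2}.\tag{9}$$

*Moreover, $|\nabla u(x)|\le Cu(x)/\alpha$. Here $u=G_U\phi_{x'}$ for (S), with $\phi_{x'}$ supported in $U$. For (T), $u=G_{U,q}(\cdot,z')$ with $q\le1/\alpha$ and $z'\ne z$. The constant $C$ depends only on $K$ and the cutoff scheme.*

*Proof.* Rescale so that $\rho=1$. We have $-\nabla_y^2R=4\pi Vg$. Both $R(\cdot,y')$ and its Laplacian are therefore bounded in $L^2(B(x,1))$, uniformly in $y'$. Interior estimates [18] bound $R(\cdot,y')$ in $H^2(B(x,\tfrac12))\subset C^{1/2}$. By symmetry, $R$ is jointly Hölder continuous near $(x,x)$.

For (S),

$$wP_U=\iint\psi(y)\psi(y')\big(|y-y'|^{-1}-R\big),\qquad \psi=\phi_x\sqrt{w(x)/w}.$$

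Expand the square root about $x$. The linear term drops out of the Coulomb integral because $\phi$ is even, so that integral is $\alpha^{-1}+O(\alpha)$. The other term is $R(x,x)+O(\alpha^{1/2})$. This proves Eq. (9) for (S).

For (T), $wP_U=2\int_0^{1/\alpha}qg_q(z,z)\,dq$, where $g_q$ is the Green's function of $-\partial_z^2+q^2+V$. Let $K'$ bound $|V|$ on $[z-1,z+1]$. Comparison with constant potentials on this interval and on the line gives, for large $q$,

$$\frac{\tanh\sqrt{q^2+K'}}{2\sqrt{q^2+K'}}\le g_q(z,z)\le\frac1{2\sqrt{q^2-K}}.$$

Thus $1-2qg_q=O(q^{-2})$. Transverse Fourier inversion of Eq. (8) gives

$$M_U[w](z)=\int_0^\infty[1-2qg_q(z,z)]\,dq,\tag{10}$$

and Eq. (9) follows.

For the gradient bound, take $\alpha$ as the unit of length. The equation for $u$, divided by $w$, has bounded coefficients near $x$. For (S), the interior gradient estimate and Harnack's inequality [18] give

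$$|\nabla u(x)|\le Cu(x)+C\sup_{B(x,1)}\phi_{x'}/w.$$

If the last term is nonzero, the whole source lies within a bounded distance of $x$. The lower bound on the Green's function of a larger ball [17] then gives $u(x)\ge c/w(x)$, which absorbs that term.

For (T), on either side of $z'$, $u$ is a multiple of a homogeneous solution that is positive on all of $U$. The same estimates apply without a source. ∎

**Lemma 3.** *Let $\bar\Omega\subset U$, and let $w$ be regular on scales at least $C\alpha$ at all points of $\bar\Omega$. If $\alpha w$ is below a sufficiently small constant on $\partial\Omega$, then $P[w]\le P_U[w]$ on $\bar\Omega$.*

*Proof.* For (S), let $f\ge0$ be the maximizer in Eq. (5), and let $u=G_U\phi_x$. Lemma 2 gives $w|\nabla u|\le\beta u$ on $\partial\Omega$. By Green's formula,

$$\int_\Omega\phi_xu=\mathcal E_w(f,u)=\int_\Omega\phi_xf+\int_{\partial\Omega}(w\partial_nu+\beta u)f\ge\int_\Omega\phi_xf.$$

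The right side is $P/4\pi$, and the left side is at most $P_U/4\pi$. For (T), apply the same identity at each $q$ for interior $x$, and pass to the boundary by continuity. ∎

### C. Hyperbolic profiles and bounds on the diffusion constant

Let $h=1/z$ in a half-space, or $h=2\rho/(\rho^2-|x|^2)$ in a ball of radius $\rho$. In both cases $h^2dx^2$ is the metric of hyperbolic space $\mathbb H^3$, and $\nabla^2\sqrt h/\sqrt h=\tfrac34h^2$. For $\nu\ge1$,

$$-\nabla\!\cdot\! h\nabla+(\nu^2-1)h^3=h^3(-\Delta_{\mathbb H^3}+\nu^2-1).$$

The Green's function of this operator is $e^{-\nu r}/(4\pi\sinh r)$, where $2\sinh(r/2)=\sqrt{h(y)h(y')}\,|y-y'|$. Substitution in Eq. (8) gives

$$M=\nu h\qquad\text{when}\qquad V=(\nu^2-\tfrac14)h^2.\tag{11}$$

For the layer $0<z<\pi$, put $h=1/\sin z$ and $H_\nu=-\partial_z^2+(\nu^2-\frac14)h^2-\frac14$. Then $H_1\sqrt h=0$. The metric $h^2(dz^2+ds^2_{\mathbb H^2})$ is again that of $\mathbb H^3$.

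Take two points with the same $z$ and with separation $r_2$ in $\mathbb H^2$. Their distance $r$ satisfies $\sinh(r/2)=h\sinh(r_2/2)$. The Mehler–Fock expansion on $\mathbb H^2$ [19] gives

$$\frac{he^{-\nu r}}{\sinh r}=\int_0^\infty2q\tanh(\pi q)\,(H_\nu+\tfrac14+q^2)^{-1}(z,z)\,\mathsf P_{-1/2+iq}(\cosh r_2)\,dq,$$

where $\mathsf P$ is the Legendre function. Subtract this from $1/[2\sinh(r_2/2)]=\int_0^\infty\mathsf P_{-1/2+iq}(\cosh r_2)\,dq$. The resulting integrand is $O(q^{-2})$ and $|\mathsf P|\le1$, so we may let $r_2\to0$:

$$\nu h(z)=\int_0^\infty\big[1-2q\tanh(\pi q)\,(H_\nu+\tfrac14+q^2)^{-1}(z,z)\big]dq.\tag{12}$$

Comparison with Eq. (10) shows that $M\le\nu h$ for the potential of $H_\nu$ in a flat layer.

A *cell* $B$ of radius $\rho$ will mean a ball if $\Omega$ is bounded, and a layer of half-thickness $\rho$ if $\Omega$ is the slab. Let $h_B$ be the corresponding rescaled profile, and $d_B$ the distance to $\partial B$. In both cases $1/d_B\le h_B\le1/d_B+1/\rho$ and $\nabla^2\sqrt{h_B}\ge0$. For $\Theta\ge1$ we have $\gamma/(\Theta h_B)\le\gamma\rho^3h_B^2$. Equations (11) and (12) therefore give

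$$M_B[\Theta h_B]\le\sqrt{1+\gamma\rho^3}\;h_B.\tag{13}$$

*Lower bound.* Fix $\theta\in[\frac12,1)$ and put $\mu=2\max(-t,0)/(1-\theta)$. Choose a supporting plane of $\Omega$, and let $\zeta$ be the inward distance from it plus $N\alpha$, where $N\alpha\le1$. On $U=\{\zeta>0\}$ take $w=\theta e^{-2\mu\zeta}/\zeta$. Its potential satisfies

$$V\ge\frac3{4\zeta^2}+\frac\mu\zeta+\mu^2.$$

Comparison with Eq. (11) and with the constant potential $\mu^2$ in all space gives $M_U[w]\ge m\equiv\max(1/\zeta,\mu)$.

On $\bar\Omega$, $w$ is regular on scale $\zeta/2$ with a constant independent of $N$, and $\alpha w\le1/N$. For large fixed $N$ and small $\alpha$, Lemmas 2 and 3 give

$$t+(1-\alpha t)M^\alpha[w]\ge m\Big[(1-\alpha|t|)(1-CN^{-1/2})-\frac{1-\theta}2\Big]\ge\theta m\ge w.$$

So $w$ is a subsolution, and the solution $\sigma_\alpha$ exists and is unique. Choosing the plane nearest to $x$ yields

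$$\sigma_\alpha(x)\ge\theta\,\frac{e^{-2\mu(d+N\alpha)}}{d+N\alpha}.\tag{14}$$

*Upper bound.* For a cell $B\subset\Omega$, let $w=\min(\Theta h_B,1/\alpha)$ in $B$ and $w=1/\alpha$ outside. Since $\sigma_\alpha\le1/\alpha$, Lemma 1 requires the supersolution inequality only at points where $\Theta h_B<\sigma_\alpha$. At such points $d_B>\Theta\alpha$.

By monotonicity, $P[w]\ge P_B[\Theta h_B]$. The function $\Theta h_B$ is regular on scale $d_B/2$, uniformly in $\Theta\ge1$ and in $B$. By Eqs. (9) and (13), it is enough that

$$\Theta\ge\rho\max(t,0)+(1+\alpha|t|)\big[\sqrt{1+\gamma\rho^3}+C(\alpha/d_B)^{1/2}\big]\tag{15}$$

at those points, with $d_B\ge C\alpha$. A large constant $\Theta$ meets both conditions. Center $B$ at $x$ with $\rho=d(x)$, and combine the result with $\sigma_\alpha\le1/\alpha$ and Eq. (14):

$$\frac c{d+\alpha}\le\sigma_\alpha\le\frac C{d+\alpha}.\tag{16}$$

Now suppose that $B$ is at distance at least $N\alpha$ from $\partial\Omega$, with $N$ large. By Eq. (16), the points where $\Theta h_B<\sigma_\alpha$ have $d_B\ge N\alpha/C$. Using Eq. (15) a second time gives the sharp form

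$$\sigma_\alpha\le\big[\rho\max(t,0)+\sqrt{1+\gamma\rho^3}+CN^{-1/2}\big]h_B\quad\text{in }B.\tag{17}$$

### D. The scaling limit and the two averages of the diffusion constant

Let $\mathcal S$ be the set of pairs $(U,w)$ such that:

- $U\supset\bar\Omega$ is a bounded open set, or a slab if $\Omega$ is the slab;
- $w$ is smooth and positive on $\bar U$;
- $w\le t+M_U[w]$ on $\bar\Omega$.

Define

$$\sigma_\Omega(x)=\sup_{(U,w)\in\mathcal S}w(x).\tag{18}$$

Neither the cutoff nor $z_e$ enters this definition. We now prove that $\sigma_\alpha\to\sigma_\Omega$.

*Lower limit.* Let $(U,w)\in\mathcal S$ and $0<\theta<1$. Replacing $w$ by $\theta w$ does not decrease $V$. Hence $t+M_U[\theta w]-\theta w\ge(1-\theta)\min w$ on $\bar\Omega$. By Lemmas 2 and 3, $\theta w$ is a subsolution for small $\alpha$. Lemma 1 then gives

$$\liminf_{\alpha\to0,\;y\to x}\sigma_\alpha(y)\ge\sigma_\Omega(x).\tag{19}$$

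*Upper limit.* We build a member of $\mathcal S$ out of $\sigma_\alpha$. Put the point of interest at the origin. Fix $0<\theta<\lambda<1$, and set $\eta=(1-\lambda)d(0)/5$ and $U=\{d>4\eta\}$.

For $|y|\le3\eta$ we have $U+y\subset\Omega$, so the translate $\sigma_\alpha(\cdot+y)$ is a subsolution for $\Phi_U$. Maxima of subsolutions are subsolutions by monotonicity. Averages of subsolutions are subsolutions by concavity. Let $\chi$ be a smooth radial probability density supported in $B(0,\eta)$. Then

$$w=\chi*\max_{|y|\le2\eta}\sigma_\alpha(\cdot+y)$$

satisfies $w\le\Phi_U[w]$, and $w(0)\ge\max_{|y|\le\eta}\sigma_\alpha(y)$.

By Eq. (16), $w\ge c$ with $c$ independent of $\eta$. At fixed $\eta$, $w$ and its derivatives are bounded on $\bar U$ uniformly in $\alpha$. The function $d$ is concave because $\Omega$ is convex, so $d\ge5\eta$ on $\lambda\bar\Omega$. Lemma 2 now gives $w\le t+M_U[w]+o(1)$ on $\lambda\bar\Omega$ as $\alpha\to0$.

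Let $W(x)=\theta\lambda w(\lambda x)$ on $U/\lambda$. Its potential is at least $\lambda^2V(\lambda x)$, so $M_{U/\lambda}[W](x)\ge\lambda M_U[w](\lambda x)$. On $\bar\Omega$ it follows that

$$t+M_{U/\lambda}[W]-W\ge(1-\theta)\lambda c-(1-\lambda)|t|-o(1).$$

For $\lambda$ close to 1 and then $\alpha$ small, the right side is positive. Thus $(U/\lambda,W)\in\mathcal S$, and

$$\sigma_\Omega(0)\ge\theta\lambda\max_{|y|\le\eta}\sigma_\alpha(y).$$

Let $\alpha\to0$, then $\lambda\to1$, then $\theta\to1$. This gives $\limsup_{\alpha\to0,\,y\to x}\sigma_\alpha(y)\le\sigma_\Omega(x)$. Together with Eq. (19), it shows that $\sigma_\Omega$ is continuous and that the convergence is locally uniform. **This proves Eq. (2).**

*The two averages.* By Eq. (16), $1/\sigma_\alpha$ is uniformly bounded. The law for the harmonic mean in Eq. (3) follows by bounded convergence.

For the volume average, let $S(u)$ be the area of the surface $\{d=u\}$. By convexity, $S(u)$ increases to $|\partial\Omega|$ as $u\downarrow0$. Integrating Eq. (14) over these surfaces and letting $\theta\to1$ gives

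$$\liminf_{\alpha\to0}\frac1{\ln(1/\alpha)}\int_\Omega\sigma_\alpha\ge|\partial\Omega|.$$

For the reverse inequality, fix a small $\rho$. Call a point *good* if it lies on a shortest segment from $\{d=\rho\}$ to $\partial\Omega$. Projection onto the convex set $\{d\ge\rho\}$ maps the good points of $\{d=u\}$ onto $\{d=\rho\}$ without increasing distances. The other points of $\{d=u\}$ therefore have area at most $|\partial\Omega|-S(\rho)$. In a slab, every point with $d\le\rho$ is good.

At a good point with $2N\alpha<u<\rho/2$, apply Eq. (17) to the cell of radius $\rho-N\alpha$ centered at the inner end of the segment. This gives

$$\sigma_\alpha\le(1+C\rho+CN^{-1/2})\Big(\frac1{u-N\alpha}+\frac2\rho\Big).$$

Use Eq. (16) at all other points. The upper limit of $\int_\Omega\sigma_\alpha/\ln(1/\alpha)$ is then at most

$$(1+C\rho+CN^{-1/2})|\partial\Omega|+C[\,|\partial\Omega|-S(\rho)\,].$$

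Letting $N\to\infty$ and $\rho\to0$ **completes the proof of Eq. (3).**

## III. Results for spheres and slabs, and discussions

### A. Conformal covariance at the mobility edge

Set $t=\gamma=0$. Let $\psi$ be a Möbius map between bounded convex samples $\Omega$ and $\Omega'$, with local magnification $|\psi'|$. In three dimensions, $\int w|\nabla f|^2$ is unchanged under $f\mapsto f\circ\psi$, $w\mapsto|\psi'|\,w\circ\psi$. Also,

$$|\psi(y)-\psi(y')|^2=|\psi'(y)||\psi'(y')|\,|y-y'|^2.$$

Both terms of $R$ in Eq. (8) therefore acquire the factor $\sqrt{|\psi'(y)||\psi'(y')|}$, and $M$ transforms in the same way as $w$. The set $U$ can always be shrunk to avoid the pole of the map, since shrinking increases $M_U$. Applying Eq. (18) to $\psi$ and to its inverse gives

$$\sigma_\Omega(x)=|\psi'(x)|\,\sigma_{\Omega'}(\psi(x)).\tag{20}$$

Now let $\Omega$ be the unit ball. By Eq. (11), the profile of any larger concentric ball, restricted to an intermediate ball, belongs to $\mathcal S$. By Eq. (17), the profile of any smaller ball is an upper bound. Hence

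$$\sigma_\Omega(x)=\frac2{1-|x|^2}.\tag{21}$$

For a sphere of radius $L$, the harmonic mean of $D$ is thus asymptotically $5aD_0/L$. The volume average is $3aD_0\ln(L/a)/L$. The logarithm is present in the sphere just as it is in the cube and the slab.

### B. The critical profile of a slab

We keep $t=\gamma=0$ and rescale the thickness to $\pi$. Put $h=1/\sin z$, $u=\sin^2(z/2)$ and $X=u(1-u)\le\frac14$. Let $\kappa=1/10$, and define

$$w_0=hF^2,\qquad X\frac{d^2F}{du^2}=\kappa F,\qquad F(0)=F(1)=1.\tag{22}$$

The equation for $F$ is equivalent to $(H_1+\kappa)\sqrt{w_0}=0$. So the operator $-\partial_z^2+V$ associated with $w_0$ is $H_1+\kappa$. We will show that $w_0$ is within 5% of the exact limit.

Subtracting Eq. (10) from Eq. (12) gives $h-M[w_0]=e(H_1)(z,z)$, where

$$e(E)=\int_\kappa^{1/4}\frac{db}{E+b}+\int_0^\infty\frac{4q\,dq}{(e^{2\pi q}+1)(E+\frac14+q^2)}.$$

The product $Ee(E)$ increases with $E$ to the limit $\frac14-\kappa+\frac1{12}=\frac7{30}$. The lowest eigenvalue of $H_1$ is 2, with eigenfunction $\sin^{3/2}z$. The standard integral representation of the digamma function $\Psi$ gives $e(2)=2\Psi(2)-\ln2.1>0.10363$. Consequently,

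$$0.20726\,H_1^{-1}\le e(H_1)\le\tfrac7{30}H_1^{-1}.$$

The zero-energy solutions of $H_1$ are $\sqrt h\,(1\pm\cos z)$, which give $H_1^{-1}(z,z)=\frac12\sin z=2Xh$. Therefore

$$1-\tfrac7{15}X\le M[w_0]/h\le1-0.4145X.\tag{23}$$

To bound $F$, write $F=1-\kappa\mathcal KF$, where $\mathcal K$ is the inverse of $-X\,d^2/du^2$ with zero boundary values. The operator $\mathcal K$ is positive, and

$$\mathcal K1=p(u)\equiv-u\ln u-(1-u)\ln(1-u)\le\ln2.$$

The map $F\mapsto1-\kappa\mathcal KF$ is thus a contraction that preserves $0\le F\le1$. It follows that

$$1-\kappa p\le F\le1-\kappa(1-\kappa\ln2)p.$$

The entropy inequalities $4X\ln2\le p\le2\sqrt X\ln2$ [20] now give

$$1-0.1387\sqrt X\le F\le1-0.258X.\tag{24}$$

The upper bound implies $F^2\le1-0.499X$, so $w_0\le M[w_0]$ by Eq. (23). For the other direction, use the identity

$$(1-b\sqrt X)^2-(1-b^2/b')(1-b'X)=(\sqrt{b'X}-b/\sqrt{b'})^2\ge0$$

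with $b=0.1387$ and $b'=0.4145$. It gives $M[w_0]\le1.0487\,w_0$.

These inequalities pass to $\sigma_\Omega$. Rescale $w_0$ to a slightly thicker slab and restrict it to an intermediate one. The result belongs to $\mathcal S$.

Next, rescale $w_0$ to a slightly thinner slab, and let $w=\min(\Theta w_0,1/\alpha)$ there and $w=1/\alpha$ outside, with $\Theta>1.0487$. The function $w_0$ diverges at the faces of the thinner slab. By Eq. (16), the points where $\sigma_\alpha>w$ therefore stay a fixed distance from those faces. Since $M[\Theta w_0]=M[w_0]$, Lemma 2 shows that $w$ is a supersolution at those points for small $\alpha$, and Lemma 1 applies.

Letting both thicknesses tend to the true one, we obtain for the unit slab

$$\pi w_0(\pi z)\le\sigma_\Omega(z)\le1.0487\,\pi w_0(\pi z).\tag{25}$$

The harmonic mean of $w_0$ can be found exactly. We have $\int_0^\pi dz/w_0=2\int_0^1F^{-2}du$. By reduction of order, $F\int_0^uF^{-2}$ is the solution of the differential equation in (22) that behaves as $u$ at the origin. This solution is $u\,{}_2F_1(j,1-j;2;u)$ with $j(1-j)=\kappa$. Gauss's theorem at $u=1$ gives $\int_0^1F^{-2}du=\sin(\pi j)/(\pi\kappa)$.

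The harmonic mean of the lower bound in Eq. (25) is therefore $\pi^3/[20\cos(\pi\sqrt{0.15})]=4.4714\ldots$ Hence

$$4.47<A_c\equiv\Big(\int_0^1\frac{dz}{\sigma_\Omega}\Big)^{-1}<4.69.\tag{26}$$

### C. The scaling behavior of the transmission

Return to general $t$ and $\gamma$, and place a unit plane source at a fixed physical depth $z_p$. In scaled variables, let $Y_\alpha$ solve $(\sigma_\alpha Y')'=\gamma Y$ with $Y(0)=1/\beta$ and $\sigma_\alpha Y'(0)=1$. The flux through the far face is

$$\langle T\rangle=\frac{Y_\alpha(z_p/L)}{Y_\alpha(1)+\beta^{-1}(\sigma_\alpha Y_\alpha')(1)}.$$

The function $Y_\alpha$ satisfies the Volterra equation

$$Y_\alpha(z)=\frac1\beta+\int_0^z\frac{dz'}{\sigma_\alpha(z')}\Big(1+\gamma\int_0^{z'}Y_\alpha\Big).\tag{27}$$

Since $1/\sigma_\alpha$ converges boundedly and $\beta\to\infty$, $Y_\alpha$ converges uniformly. Its limit $Y$ solves Eq. (27) with $\sigma_\Omega$ in place of $\sigma_\alpha$ and with no constant term. Setting $A(t,\gamma)=1/Y(1)$, we find

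$$\langle T\rangle\simeq A(t,\gamma)\frac{az_*}{L^2},\qquad z_*=z_e+\int_0^{z_p}\frac{D_0}{D}\,dz.\tag{28}$$

In particular, $A(0,0)=A_c$. By Eq. (16), $z_*$ stays between two positive constants. **The transmission therefore has no logarithmic factor**, for either cutoff.

In the setting of Refs. [7,8], namely cutoff (T) with $k=k_c$ and $s=0$, the length $z_*$ also converges. To see this, compare thicknesses $L$ and $L'\ge2L$ in physical units. On $[L,L+a]$, Eq. (16) gives $D_{L'}\le CaD_0/L$. Extend a test function $f_q$ from $[0,L]$ linearly to zero across this interval. The added energy is at most $CD_0f_q(L)^2/L$. For large $L$ this is less than the surface term $D_0f_q(L)^2/z_e$.

By Eq. (6), $D_{L'}$ is then a subsolution in the thinner slab, so $D_{L'}\le D_L$ there. At each fixed depth this gives $\limsup D_{L'}\le\liminf D_L$. Thus $z_*$ converges, and **$L^2\langle T\rangle$ has a finite positive limit**.

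Equation (28) also fixes the dynamical scale. Take $t=0$ and large $\gamma$. Equation (17) with $\rho=\gamma^{-1/3}$ gives $\sigma_\Omega\le C\gamma^{1/3}$ on the middle third of the slab. One iteration of Eq. (27) gives $Y(1)\ge c\gamma^{1/3}$. So $A(0,\gamma)$ is positive for each $\gamma$ and tends to zero as $\gamma\to\infty$. The Laplace-transformed transmission thus falls off on the scale $s\sim aD_0/L^3$, with no logarithm.

For $t>0$ and $\gamma=0$, the constant $w=t$ belongs to $\mathcal S$. Together with Eqs. (14) and (17), this gives

$$\max(t,1/d)\le\sigma_\Omega\le2t+2/d.$$

The crossover to diffusion therefore occurs at $L\sim a/(1-k_c^2/k^2)$, again without the logarithm proposed in Ref. [6].

### D. Comparison with earlier results

Equation (3) locates the logarithm of Cheung and Zhang. Their law $\ln L/L$ does hold for the volume average of $D$, which is dominated by the $1/d$ tail near the surface. The layers of a slab act in series, however, so transmission measures the harmonic mean. A uniform diffusion constant cannot distinguish the two.

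The Reply [8] correctly observed that the glued profile underestimates $D$ in the middle of the slab. Gluing the half-space limit $1/d$ gives $A_c=4$, which Eq. (26) excludes. The error is a constant factor and does not grow with $L$.

The published numerical solution [7] provides an independent check. It used $a=3\ell_0$, where $\ell_0$ is the mean free path. Its transmission data were fitted to within 3% by a glued profile $D(0)/(1+z/z_c)$, with $D(0)=0.82D_0$ and $z_c=4.2\ell_0$. These values correspond to $4z_cD(0)/(aD_0)\approx4.59$, which lies inside the interval (26).

Finally, the density of states is $n=k^2/(2\pi^2v)$. The dimensionless conductance of an $L\times L$ portion of the critical slab is $2\pi nL\langle D^{-1}\rangle^{-1}$, and it tends to $A_c/2\pi$. This cutoff-independent number lies between 0.71 and 0.75.

## IV. Conclusions

We have shown that the position-dependent self-consistent theory has a unique solution and a universal scaling limit in slabs and in all bounded convex samples. At the mobility edge the limit is conformally covariant. It is known exactly for the sphere and to within 5% for the slab. The sample shape changes amplitudes but not the scaling laws: the volume average of $D$ scales as $\ln L/L$, its harmonic mean as $1/L$, and the slab transmission as $1/L^2$.

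We have not found the slab amplitude in closed form. The dynamical results are for real $s\ge0$, where the minimum principle holds, and do not determine the shape of a transmitted pulse.
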